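\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\newcommand\fk[1]{\mathfrak{#1}}
\newcommand\fg{\mathfrak g}
\newcommand\CO{\mathcal O}
\newcommand\CB{\mathcal B}
\newcommand\CM{\mathcal M}
\newcommand\CW{\mathcal W}
\newcommand\CK{\mathcal K}
\newcommand\bC{\mathbb C}
\newcommand\bZ{\mathbb Z}
\newcommand\la{\lambda}
\newcommand\om{\omega}
\newcommand\ep{\epsilon}
\newcommand\wti[1]{\widetilde{#1}}
\newcommand\ovl[1]{\overline{#1}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\ad{\operatorname{ad}}
\newcommand\tr{\operatorname{Tr}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

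\begin{document}

\title[Unipotent Representations and the Jacobson--Morozov Resolution]
{Unipotent Representations and the Jacobson--Morozov Resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper computes the $K$-spectrum of the unipotent representations of a
complex reductive group, by proving a vanishing conjecture of Barbasch.

\medskip
Let $G$ be a connected complex reductive group with maximal compact subgroup
$K$. We identify locally finite representations of $K$ with algebraic
representations of $G$. Let $\CO=G\cdot e\subset\fg$ be a nilpotent orbit,
and $A(\CO)=G(e)/G(e)_0$ the component group of the centralizer. A
representation $\psi$ of $A(\CO)$ defines a local system on $\CO$, with space
of regular sections
$$
R(\CO)_\psi=\Ind_{G(e)}^G[\psi].
$$
One of the two main results of \cite{B}, Theorem 4.10.1 there, is that the
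unipotent representations $X_\psi$ attached to $\CO$ satisfy
$X_\psi|_K\cong R(\CO)_\psi$ when $\fg$ is classical and $\CO$ is smoothly
cuspidal. Losev, Mason-Brown and Matvieievskyi \cite{LMM} have since
constructed representations $X_\psi$ with this property for all $G$ and
$\CO$, and Davis and Mason-Brown \cite{DM} have shown that they are unitary.

The identity does not by itself give the multiplicities of the $K$-types. The
proof in \cite{B} contains more. It goes through the triangular orbits of
\cite{BV}, where both sides are induced from a character of a Levi subgroup.
The question is what takes the place of this in general. Let
$\fg=\bigoplus\fg_j$ be the grading defined by a Lie triple for $e$, and
$P=LU$ the parabolic subgroup with Lie algebra $\fg_{\ge0}$. Conjecture 4.7.1
of \cite{B} asserts that every irreducible $\psi$ extends to a representation
$\xi$ of $P$ such that
\begin{equation}\label{eq:conj}
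H^i\big(G/P,\,R(\fg_{\ge2})\otimes\xi\big)\cong
\begin{cases}R(\CO)_\psi&\text{if }i=0,\\ 0&\text{if }i>0.\end{cases}
\end{equation}
We prove this for all $G$, $\CO$ and $\psi$, with a canonical choice
$\xi=\xi_\psi$ (Theorem \ref{t:main}). It follows that
$$
X_\psi|_K=\sum_j(-1)^j\Ind_L^G\big[\xi_\psi\otimes\textstyle\bigwedge^j\fg_1^*\big].
$$
There is also a graded version (Corollary \ref{c:ktypes}). For an even orbit
the sum has a single term, as in the triangular case.

\medskip
For trivial $\psi$, (\ref{eq:conj}) is due to McGovern \cite{McG}, and for
the principal orbit to Graham \cite{G}. Sommers \cite{S} proved that $\psi$
always extends to $P$. Recently Graham, Larson and San Miguel Malaney
\cite{GLS} obtained graded formulas for all orbits of $SL(n)$, with a
Richardson parabolic subgroup in place of $P$. They also point out that
ungraded formulas for birationally rigid covers in linear classical groups can
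be extracted from \cite{LMM}.

\medskip
A second question is which extensions of $\psi$ satisfy (\ref{eq:conj}).
Sommers proposed to use the minimal ones; see Conjecture 4.2 of \cite{S} and
the discussion in Section 8 of \cite{GLS}. We show that the highest weight of
$\xi_\psi$ has minimal length, and that for an even orbit the extensions
satisfying (\ref{eq:conj}) are exactly those of minimal length. For other
orbits minimal length is not sufficient, even in $SL(9)$. These results are
Theorem \ref{t:minimal}.

\medskip
The idea of normalizing a resolution of $\ovl\CO$ in the cover, and proving
that the result has rational singularities by way of klt pairs, is used for
$SL(n)$ in \cite{GLS}. For the Jacobson--Morozov resolution this is a question
about a finite cover of the vector space $\fg_2$. The new step is Proposition
\ref{p:integrable}, which reduces it to numerical inequalities attached to
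distinguished nilpotent elements of maximal Levi subalgebras. The inequalities
are checked by hand, type by type. In three cases we estimate the sections of
$\psi$ directly, in place of using klt pairs. The extension theorem of
\cite{S} is not used, and is recovered as a consequence.

\section{Unipotent Representations and Regular Functions}

\subsection{Background Results}\label{sec:background}
We write $R(Y)$ for the regular functions on a variety $Y$. The general
reference for nilpotent orbits is \cite{CM}. Let
\begin{itemize}
\item $h$ be the middle element of a Lie triple for $e$, and $\fg_j$ the
$j$-eigenspace of $\ad h$,
\item $V=\fg_2$, and $V^\circ=L\cdot e$, the open orbit of $L$ in $V$,
\item $H$ be the centralizer of $e$ in $L$, a reductive group,
\item $A=A(\CO)$, and $\wti\CO=G/G(e)_0$.
\end{itemize}
Then $G(e)=H\cdot U(e)$, $A=H/H_0$, $P\cdot e=V^\circ+\fg_{\ge3}$, and
$G\times_P\fg_{\ge2}\to\ovl\CO$ is a resolution. The orbit is \emph{even} if
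$\fg_j=0$ for odd $j$. The variety $\operatorname{Spec}R(\wti\CO)$ is the
normalization of $\ovl\CO$ in $\wti\CO$, and it has rational singularities
(\cite{Br}, Section 6).

We use the following facts about component groups (\cite{CM}, Sections 6.1
and 8.4).
\begin{itemize}
\item For $SL(n)$ the group $A$ is cyclic. For $Sp(2n)$ and $SO(N)$ it is a
product of copies of $\bZ_2$.
\item The kernel $\{\pm1\}$ of $Spin(N)\to SO(N)$ injects into $A$ only if
the odd Jordan blocks of $e$ have distinct sizes.
\item For $G$ simply connected of exceptional type, $A=S_4$ for $F_4(a_3)$
and $A=S_5$ for $E_8(a_7)$. Otherwise $A$ is one of
$1,\ \bZ_2,\ \bZ_2^2,\ \bZ_3,\ \bZ_6,\ S_3,\ S_3\times\bZ_2$.
\end{itemize}

Unipotent representations are understood in the sense of \cite{LMM}. By
Chapter 6 there, those attached to $\wti\CO$ are indexed by
$\psi\in\widehat A$ and satisfy $X_\psi|_K\cong R(\CO)_\psi$. A unipotent
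representation attached to any other cover of $\CO$ restricts to $K$ as
$R(\CO)_\Psi$, for a possibly reducible representation $\Psi$ of $A$. We need
these facts only to interpret Corollary \ref{c:ktypes}.

\subsection{Main Result}
\begin{definition}
A \textbf{lift} of $\psi\in\widehat A$ is a representation $\xi$ of $L$ with
$\xi|_H\cong\psi$. We extend it to $P$, trivially on $U$, so that
$\xi|_{G(e)}\cong\psi$. Fix an inner product on weights invariant under the
Weyl group $W$. A lift is \textbf{minimal} if its highest weight has the least
length among the lifts of $\psi$.
\end{definition}

Let $\wti V$ be the normalization of $V$ in the cover $L/H_0\to V^\circ$.

\begin{theorem}\label{t:main}
Let $G$ be a connected complex reductive group and $\CO$ any nilpotent orbit.
\begin{enumerate}
\item $\wti V$ has rational singularities.
\item Each $\psi\in\widehat A$ has a unique lift $\xi_\psi$ such that
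$[R(\wti V)\otimes\psi]^A\cong R(V)\otimes\xi_\psi$ as $L$-equivariant
$R(V)$-modules.
\item The lift $\xi_\psi$ satisfies (\ref{eq:conj}).
\end{enumerate}
\end{theorem}

The proof occupies Sections \ref{sec:slices} and \ref{sec:rational}. A rule
for recognizing $\xi_\psi$ is given in Proposition \ref{p:recognize}.

Choose a maximal torus $T\subset L$, and positive roots containing the roots
of $U$. Let $\la_\psi$ be the highest weight of $\xi_\psi^*$, and $F_\mu$ the
irreducible $G$-module with highest weight $\mu$. Define $p_q$ by
$\prod_\beta(1-qe^\beta)^{-1}=\sum_\nu p_q(\nu)e^\nu$, where $\beta$ runs
over the roots of $\fg_{\ge2}$. Grade $R(\CO)_\psi$ by the degree in
$R(\fg_{\ge 2})$; up to a shift, this is the grading by dilations.

\begin{corollary}\label{c:ktypes}
For every $\psi\in\widehat A$,
\begin{equation}\label{eq:ktypes}
X_\psi|_K\cong R(\CO)_\psi
=\sum_j(-1)^j\Ind_L^G\big[\xi_\psi\otimes\textstyle\bigwedge^j\fg_1^*\big].
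\end{equation}
The graded multiplicity of $F_\mu^*$ in $R(\CO)_\psi$ is
$$
\sum_{w\in W}\det(w)\;p_q\big(w(\mu+\rho)-\rho-\la_\psi\big).
$$
\end{corollary}

\begin{proof}
By Theorem \ref{t:main}, $R(\CO)_\psi$ is the Euler characteristic of
$R(\fg_{\ge2})\otimes\xi_\psi$ on $G/P$, degree by degree. The computation is
now the one in \cite{McG}. The Euler characteristic of a $P$-module depends
only on its restriction to $L$, and the second formula is Bott's theorem. For
the first, $R(\fg_{\ge2})=\sum(-1)^jR(\fk u)\otimes\bigwedge^j\fg_1^*$ and
$R(\fk u)\cong R(P/L)$ as $L$-modules. Since $G/L$ is affine, the Euler
characteristic of $R(\fk u)\otimes\eta$ is $\Ind_L^G[\eta]$ for any
$L$-module $\eta$.
\end{proof}

\section{Transverse Slices}\label{sec:slices}

\subsection{Basic Setup}\label{sec:setup}
Since $V^\circ=L/H$ is affine, its complement in $V$ is a union of irreducible
hypersurfaces $\Delta_i=\{f_i=0\}$. There are characters $\chi_i$ of $L$ with
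$f_i(\ell v)=\chi_i(\ell)f_i(v)$. We usually write characters additively and
identify them with their differentials. A character trivial on $H$ is an
invertible function on $V^\circ$, so it is an integer combination of the
$\chi_i$. A character trivial on $H_0$ is a rational combination. The group
$L$ has finitely many orbits on $V$ (\cite{Vi}).

Let $x\in V\setminus V^\circ$. Choose a Lie triple $\{x,h_x,y\}$ with
$h_x\in\fk l$ and $y\in\fg_{-2}$; it is zero if $x=0$. Set
$$
\fk s=V\cap\ker\ad y,\qquad t=h-h_x .
$$
Then $V=[\fk l,x]\oplus\fk s$ and $\fk s\neq0$. The element $t$ centralizes
the triple and has positive eigenvalues on $\fk s$, so $\exp(-rt)$ contracts
$x+\fk s$ to $x$ as $r\to\infty$. It follows that the action map
\begin{equation}\label{eq:action}
L\times(x+\fk s)\longrightarrow V
\end{equation}
is smooth, and that every point of $x+\fk s$ other than $x$ has an orbit of
larger dimension than $L\cdot x$. Let $\fk c$ be the Lie algebra of a maximal
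torus in the centralizer in $L$ of the triple. It contains $t$.

\begin{definition}
The point $x$ is \textbf{critical} if the weights of $\fk c$ on $\fk s$ are
all proportional.
\end{definition}

Suppose $x$ is critical. Let $\fk c'\subset\fk c$ be the hyperplane acting by
zero on $\fk s$. It fixes $x+\fk s$ pointwise, and $x+\fk s$ meets $V^\circ$.
So $\fk c'$ is conjugate under $L$ into the Lie algebra of $H$.

Let $\fk m\subset\fg'$ be the centralizers in $\fg$ of $\fk c$ and $\fk c'$.
A torus which centralizes the triple and $t$ lies in $L$. Hence $\fk c$ is
also maximal toral in the centralizer of the triple in $\fg$. So $\fk c$ is
the center of $\fk m$, and $x$ is distinguished in $\fk m$. Since
$\fk s\subset\fg'$, the algebra $\fk m$ is a maximal proper Levi subalgebra of
$\fg'$.

Choose simple roots for $\fg$ so that $\fk m$ and $\fg'$ are standard, and the
simple root of $\fg'$ outside $\fk m$ is positive on $t$. Let $\om\in\fk c$ be
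the fundamental coweight of $\fg$ for this root. Its eigenspaces give
$$
\fg'=\bigoplus_j\fg'(j),\qquad \fg'(0)=\fk m,\qquad
t\equiv s\om \pmod{\fk c'}\ \text{ for some } s>0 .
$$
Only one simple factor of $\fg'$ is graded nontrivially. We call its type the
\emph{type} of $x$.

Let $d=(d_1,\dots,d_k)$ be the eigenvalues of $\om$ on $\fk s$. Let
$\fk l'=\fk l\cap\fg'$, and let $\fk l'(x)$ be the centralizer of $x$ in
$\fk l'$. The zero eigenspace of $\om$ on $\fk l'(x)$ is $\fk c$. Write the
other eigenvalues as $-w_1,-w_2,\dots$ with $w_1\ge w_2\ge\cdots$. Denote by
$[n]$ the irreducible $n$-dimensional module for the triple. Since
$h=h_x+js$ on $\fg'(j)$, all $d_a$ and $w_a$ are positive, and
\begin{equation}\label{eq:dw}
\begin{aligned}
&j\text{ occurs in $d$ as often as $[js-1]$ occurs in }\fg'(j),\\
&j\text{ occurs in $w$ as often as $[js+1]$ occurs in }\fg'(j).
\end{aligned}
\end{equation}
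Set
$$
|d|=\sum_a d_a,\qquad |w|=\sum_a w_a,\qquad \delta=\sum_i\chi_i(\om).
$$
Each $\chi_i(\om)$ is nonnegative, being the weighted degree of $f_i$ on
$x+\fk s$. Because (\ref{eq:action}) is smooth, the restriction of
$\prod f_i$ to $x+\fk s$ has no repeated factor.

The critical points with $k=1$ are the points of the dense orbits in the
$\Delta_i$. At such a point of $\Delta_i$ we have $\chi_i(\om)=d_1$, and
$\chi_j(\om)=0$ for $j\ne i$. The monodromy $\gamma_i\in A$ of $L/H_0$ around
$\Delta_i$ is represented by a conjugate of
$\exp(2\pi\sqrt{-1}\,\om/d_1)$. If $\eta$ is a representation of $L$ trivial
on $H_0$, we call the eigenvalues of $\om/d_1$ on $\eta$ its
\textbf{exponents} along $\Delta_i$. The character $\sum a_j\chi_j$ has
exponent $a_i$.

\subsection{An Integrability Criterion}
Let $\eta$ be a representation of $L$ trivial on $H_0$, with an $H$-invariant
hermitian norm. Let $c_i$ be real numbers. For $u\in\eta$ define a function on
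$V^\circ$ by
$$
\Phi_u(\ell\cdot e)=\|\ell^{-1}u\|\;\prod_i|f_i(\ell\cdot e)|^{-c_i}.
$$

\begin{proposition}\label{p:integrable}
Suppose that at every critical point, every eigenvalue $a$ of $\om$ on $\eta$
satisfies
$$
a+\sum_i c_i\chi_i(\om)<|d| .
$$
Then all $\Phi_u$ are locally square integrable on $V$.
\end{proposition}

\begin{proof}
We have $\Phi_u(\ell v)=\Phi_{\ell^{-1}u}(v)\prod|\chi_i(\ell)|^{-c_i}$. So
the set of points near which some $\Phi_u$ fails to be square integrable is
$L$-stable. It does not meet $V^\circ$. Suppose it is not empty, and choose
$x$ in it with an orbit of maximal dimension. Since (\ref{eq:action}) is a
submersion, all $\Phi_u$ are square integrable near a point of $x+\fk s$ if
and only if their restrictions to $x+\fk s$ are. Thus there is a weight vector
$u$ for $\fk c$, of weight $\mu$ say, such that the measure
$\nu=\Phi_u(x+v)^2\,dv$ on $\fk s$ is locally finite on
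$\fk s\setminus\{0\}$, but not at $0$.

For $\tau$ in the real span of the cocharacters in $\fk c$, and
$\Sigma\subset\fk s$ measurable,
$$
\nu(\exp(\tau)\Sigma)=e^{2\kappa(\tau)}\nu(\Sigma),\qquad
\kappa(\tau)=\tr(\tau|_{\fk s})-\mu(\tau)-\sum_i c_i\chi_i(\tau).
$$
It is enough to show that $\kappa(t)>0$. Indeed, a punctured neighborhood of
$0$ is covered by the sets $\exp(-nt)\Sigma$, $n\ge0$, for a compact
$\Sigma\subset\fk s\setminus\{0\}$. It would then have finite measure, a
contradiction.

If $x$ is critical, $\kappa$ vanishes on $\fk c'$. So
$\kappa(t)=s\kappa(\om)$, which is positive by hypothesis.

If $x$ is not critical, choose $\tau'$ so that the ratios
$\beta(\tau')/\beta(t)$, for $\beta$ a weight of $\fk s$, are not all equal.
Let $b_-<b_+$ be the smallest and the largest. Then
$$
(b_+-b_-)\,t=(\tau'-b_-t)+(b_+t-\tau').
$$
Let $\tau$ be either summand. Then $\fk s=\fk s_0\oplus\fk s_+$, where $\tau$
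is zero on $\fk s_0$ and positive on $\fk s_+$, and both spaces are nonzero.
Let $\Sigma$ be the product of a closed ball in $\fk s_0$ not containing $0$
with a polydisc about $0$ in $\fk s_+$, taken in eigencoordinates. Then
$0<\nu(\Sigma)<\infty$. As $r\to\infty$ the sets $\exp(-r\tau)\Sigma$ decrease
to a null set, so their measures tend to $0$. Hence $\kappa(\tau)>0$. Adding
the two inequalities gives $\kappa(t)>0$.
\end{proof}

\subsection{The Degree of the Boundary}
\begin{lemma}\label{l:degree}
At a critical point, $\delta\le|d|+w_1+\dots+w_{k-1}$.
\end{lemma}

\begin{proof}
Let $V'=V\cap\fg'=[\fk l',x]\oplus\fk s$. For $v\in x+\fk s$ we have
$V=[\fk l,v]+\fk s$. So $v\in V^\circ$ if and only if $[\fk l',v]=V'$.

Let $\fk r$ be an $\om$-stable complement to $\fk l'(x)$ in $\fk l'$. Fix
$v_0\in V^\circ\cap(x+\fk s)$ close to $x$. Then $\ad v_0$ maps $\fk r$
isomorphically onto a complement to $\fk s$ in $V'$. It also sends $\om$ to a
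nonzero vector of $\fk s$, and it kills $\fk c'$. So we can add to
$\fk r\oplus\bC\om$ some $k-1$ eigenvectors of $\om$ in $\fk l'(x)$, with
nonzero eigenvalues, to get a space $\fk r'$ which $\ad v_0$ maps
isomorphically onto $V'$.

The determinant of $\ad v:\fk r'\to V'$ is a nonzero polynomial on $x+\fk s$.
It is weighted homogeneous, of degree
$$
\tr(\om|_{V'})-\tr(\om|_{\fk r'})\le|d|+w_1+\dots+w_{k-1}.
$$
It vanishes off $V^\circ$, so it is divisible by the restriction of
$\prod f_i$, which has degree $\delta$.
\end{proof}

\begin{proposition}\label{p:table}
Assume that $\fg$ is simple and $\CO$ is even. Let $x$ be critical.
\begin{enumerate}
\item If $x$ has type A, then $d=(1)$. If $x$ has classical type, all $w_a$
equal $1$.
\item In all cases $\delta<2|d|$.
\item If $k=1$, then $d_1\le2$ unless $\CO=E_8(b_6)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\CO$ is even, $s$ is an integer, and $s\equiv n+1\pmod 2$ for every
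$[n]\subset\fg'(1)$.

In type A we have $\fg'(2)=0$, and $\fg'(1)$ is a tensor product
$[n]\otimes[n']$, which is multiplicity free. So $d=(1)$. In types B, C, D we
have $\fg'(3)=0$. Suppose $\fg'(2)\ne0$. Then $\fg'(1)$ contains some
$[n]\otimes[a]$. In the orthogonal case $a$ is odd and
$\fg'(2)=\bigwedge^2[n]=[2n-3]+[2n-7]+\cdots$. In the symplectic case $a$ is
even and $\fg'(2)=S^2[n]=[2n-1]+[2n-5]+\cdots$. Since $s\equiv n+a\pmod2$, all
these dimensions are congruent to $2s-1$ modulo $4$. So $[2s+1]$ does not
occur in $\fg'(2)$. This proves (1).

By Lemma \ref{l:degree}, (2) holds if all $w_a$ equal $1$, and also if
$|w|<|d|$. So for (2) and (3) we need only look at points of exceptional type
for which
\begin{equation}\label{eq:flag}
\text{some } w_a\ge2\qquad\text{or}\qquad\text{some } d_a\ge3 .
\end{equation}
By (\ref{eq:dw}) this cannot happen when $\dim\fg'(2)\le1$ and $\fg'(3)=0$.
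Table \ref{table} lists the distinguished elements of all the other maximal
Levi subalgebras. The third column gives the dimensions of the irreducible
summands of $\fg'(1)\,|\,\fg'(2)\,|\cdots$, with exponents for multiplicities.
The last column lists each $s$ of the correct parity for which (\ref{eq:flag})
holds, followed by $(d;w)$ as strings of digits.

The third column is computed with the Clebsch--Gordan rule, since each
$\fg'(j)$ is a tensor product of small representations of the factors of
$\fk m$. For instance, for $A_4+A_3$ in $E_8$ the five pieces are
$$
\textstyle\bigwedge^2[5]\otimes[4],\quad [5]\otimes\bigwedge^2[4],\quad
[5]\otimes[4],\quad \bigwedge^2[5],\quad [4].
$$

Every entry of the last column has $|w|<|d|$, which proves (2). The only entry
with $k=1$ is $E_6(a_1)+A_1$ with $s=1$. In this case $\fg=\fg'=E_8$, and the
table gives $\dim\fk l=10+2(6+3)=28$. Also
$\dim\fk l-\dim V=\dim\fk l'(x)-k=0$. So $\CO$ is the distinguished orbit of
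dimension $220$, which is $E_8(b_6)$.
\end{proof}

\begin{table}[ht]
\caption{Critical points of exceptional type}\label{table}
\footnotesize
$$
\begin{array}{l|l|l|l}
 & x & \fg'(1)\mid\fg'(2)\mid\cdots & s:(d;w)\\ \hline
G_2& A_1& 2\mid1\mid2 & 1:(23;1)\\ \hline
F_4& B_3& 7,1\mid7 & \\
 & A_2+\wti A_1& 4,2\mid5,3,1\mid2\mid3 & 1:(234;21)\\
 & \wti A_2+A_1& 6,4,2\mid5,1\mid2 & 1:(23;1)\\ \hline
E_6& A_4+A_1& 8,6,4,2\mid5 & \\
 & 2A_2+A_1& 6,4^2,2^2\mid5,3,1\mid2 & 1:(23;211)\\ \hline
E_7& A_6& 13,9,7,5,1\mid7 & \\
 & D_5+A_1& 12,10,6,4\mid9,1 & \\
 & D_5(a_1)+A_1& 9,7^2,5,3,1\mid7,3 & \\
 & A_5+A_1& 10,8,6,4,2\mid9,5,1\mid2 & 1:(23;1)\\
 & A_4+A_2& 9,7,5^2,3,1\mid7,5,3\mid5 & 2:(123;21)\\
 & A_3+A_2+A_1& 7,5^2,3^2,1\mid7,5,3^2\mid5,3\mid3 & 2:(1223;211)\\ \hline
E_8& D_7& 22,16,12,10,4\mid13,1 & \\
 & D_7(a_1)& 17,15,11,9,7,5\mid11,3 & \\
 & D_7(a_2)& 14,12,10,8^2,6,4,2\mid9,5 & \\
 & A_7& 16,12,10,8,6,4\mid13,9,5,1\mid8 & 3:(23;1)\\
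 & E_6+A_1& 18,16,10,8,2\mid17,9,1\mid2 & 1:(23;1)\\
 & E_6(a_1)+A_1& 14,12,10,8,6,4\mid13,9,5\mid2 & 1:(3;\emptyset)\\
 & E_6(a_3)+A_1& 10,8^2,6^3,4^2,2\mid9,7,5^2,1\mid2 & 1:(23;1)\\
 & & & 3:(122;211)\\
 & A_6+A_1& 12,10,8,6,4,2\mid13,9,7,5,1\mid8,6\mid7 & 3:(123;21)\\
 & D_5+A_2& 13,11,9,7,5,3\mid11,9,7,3\mid11,5\mid3 & 2:(23;1)\\
 & & & 4:(123;21)\\
 & D_5(a_1)+A_2& 10,8^2,6^2,4^2,2\mid9,7,5^2,3,1\mid8,6,2\mid3 & 1:(234;21)\\
 & & & 3:(1223;211)\\
 & A_4+A_3& 10,8,6^2,4^2,2\mid9,7,5^2,3,1\mid8,6,4,2\mid7,3\mid4 & 1:(2345;321)\\
 & & & 3:(1223;211)\\
 & A_4+A_2+A_1& 8,6^2,4^2,2\mid9,7,5^2,3,1\mid8,6,4,2\mid7,5,3\mid4,2\mid5 & 1:(23456;4321)\\
 & & & 3:(1223;211)
\end{array}
$$
\end{table}

\section{Rational Singularities}\label{sec:rational}

\subsection{Reductions}\label{sec:reductions}
Replacing $G$ by the identity component of the centralizer of
$\exp(\pi\sqrt{-1}\,h)$ does not change $L$, $V$ or $H$, and it makes the
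orbit even. Passing to the simply connected cover of the derived group
replaces $\wti V$ by a variety of which it is a finite quotient. Rational
singularities are preserved by products, and by finite quotients
(\cite{KM}, Proposition 5.13). So for Theorem \ref{t:main}(1) we may assume
that
\begin{center}
\emph{$G$ is simple and simply connected, and $\CO$ is even.}
\end{center}
This assumption is in force through Section \ref{sec:e8}.

Let $\psi$ be a unitary representation of $A$. For $\phi\in\Ind_H^L[\psi]$,
the norm $\|\phi\|$ is a function on $V^\circ$. Define
$$
\CB_\psi=\{\phi:\ \|\phi\|\text{ is locally bounded on }V\},\qquad
\CM_\psi=\{\phi:\ \|\phi\|\in L^2_{loc}(V)\}.
$$
Let $r:Y\to\wti V$ be a resolution, and write $\Omega$ for canonical sheaves.
A top degree form on a dense open subset of $Y$ extends to $Y$ exactly when it
is locally square integrable. After trivializing $\Omega_V$ we get
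$$
\CB_\psi=[R(\wti V)\otimes\psi]^A,\qquad
\CM_\psi=[\Gamma(Y,\Omega_Y)\otimes\psi]^A .
$$
Call $\psi$ \textbf{good} if $\CM_\psi$ is a projective $R(V)$-module.

Kempf's criterion (\cite{KM}, Lemma 5.12) says that $\wti V$ has rational
singularities if and only if it is Cohen--Macaulay and
$r_*\Omega_Y=\Omega_{\wti V}$. Suppose every irreducible $\psi$ is good. Then
$r_*\Omega_Y$ is reflexive, so it equals $\Omega_{\wti V}$. Moreover
$R(\wti V)=\Hom_{R(V)}(\Omega_{\wti V},\Omega_V)$ is projective over $R(V)$,
so $\wti V$ is Cohen--Macaulay. Thus \emph{it suffices to show that every
$\psi\in\widehat A$ is good.}

\begin{lemma}\label{l:good}\
\begin{enumerate}
\item Let $m_i$ be the order of $\psi(\gamma_i)$. If
$\sum(1-1/m_i)\chi_i(\om)<|d|$ at every critical point, then $\psi$ is good.
\item Let $\eta$ be a representation of $L$ trivial on $H_0$, with all
exponents nonnegative. Suppose that at every critical point the eigenvalues of
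$\om$ on $\eta$ are less than $|d|$. Then every constituent of $\eta|_H$ is
good. If $\eta$ is irreducible, so is $\eta|_H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $c_i=1-1/m_i$. By Proposition \ref{p:integrable},
$\prod|f_i|^{-c_i}$ is locally square integrable. This means that the pair
$(V,\sum c_i\Delta_i)$ is klt (\cite{K}, Proposition 3.20). The cover
$\wti V/\ker\psi\to V$ is unramified over $V^\circ$ and has ramification index
$m_i$ over $\Delta_i$. So $\wti V/\ker\psi$ is klt, and hence has rational
singularities (\cite{KM}, Proposition 5.20 and Theorem 5.22). By Kempf's
criterion for this variety, $\CM_\psi$ is projective.

(2) The sections of $\eta|_H$ are the functions
$\phi(\ell)=\ell^{-1}g(\ell\cdot e)$, with $g:V^\circ\to\eta$ regular. If $g$
is a polynomial, then $\phi\in\CM_{\eta|_H}$ by Proposition
\ref{p:integrable}. For the converse, let $x$ be in the dense orbit of
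$\Delta_i$, with $\fk s=\bC v$. Let $g_a$ be the component of $g$ with
exponent $a$. At the point $x+zv$ we have, up to bounded factors,
\begin{equation}\label{eq:growth}
\|\phi\|\asymp\sum_a|z|^{-a}\|g_a\| .
\end{equation}
The corresponding estimate holds uniformly on the nearby $L$-translates of
this line. Since all $a\ge0$, $\|g\|$ is bounded by a multiple of $\|\phi\|$
near $x$. So if $\phi\in\CM_{\eta|_H}$, then $g$ has no pole along any
$\Delta_i$. Thus $\CM_{\eta|_H}=R(V)\otimes\eta$, and its direct summands are
projective. Taking the fiber at $0$, a decomposition of $\eta|_H$ gives a
decomposition of $\eta$.
\end{proof}

\subsection{Type A, and Monodromy of Order Two}
If $G$ has type A, all critical points have $d=(1)$ and $\delta=1$. So Lemma
\ref{l:good}(1) applies to every $\psi$. In any type, Proposition
\ref{p:table}(2) shows that it applies whenever all $m_i\le2$.

This covers type C, and the $\psi$ in types B and D which come from $SO(N)$.
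It also covers the orbits of $Spin(N)$ with only even Jordan blocks, for which
$|A|\le2$.

Let $G$ be exceptional and $\CO\ne E_8(b_6)$. By Proposition
\ref{p:table}(3), each $\gamma_i^2$ comes from the center of $G$. So
$m_i\le2$ if $\psi$ is trivial on the center. In $E_7$ we have $\gamma_i^4=1$,
and $A$ has no element of order $4$, so $m_i\le 2$ for every $\psi$. For
$E_8(b_6)$ the group $A$ is $S_3$, whose linear characters have order at most
$2$.

The Jordan blocks of an even orbit in $\fk{so}(N)$ all have the same parity.
So three cases are left.
\begin{itemize}
\item $G=Spin(N)$, the Jordan blocks have distinct odd sizes, and $\psi$ is
genuine, that is $\psi(-1)=-1$.
\item $G=E_6$, and $\psi$ is nontrivial on the center.
\item $\CO=E_8(b_6)$, and $\dim\psi=2$.
\end{itemize}

\subsection{The Spin Groups}\label{sec:spin}
Let $\bC^N=\bigoplus\CW_j$, $j$ even, be the eigenspace decomposition for $h$.
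Then $\fk l=\fk{so}(\CW_0)\oplus\bigoplus_{j>0}\fk{gl}(\CW_j)$. The group $H$
is finite, and $H/\{\pm1\}$ acts faithfully on $\CW_0$, by sign changes in an
orthogonal basis.

Let $x$ be critical. Since $H$ is finite, $\fk c'=0$ and $\fg'=\fg$. So
$\fk m=\fk{gl}(I)\oplus\fk{so}(N-2n)$, for an isotropic subspace $I$ of
dimension $n$. We normalize $\om$ to be $1$ on $I$, $-1$ on $I^*$, and $0$ on
the orthogonal complement of $I\oplus I^*$. When $N=2n$ this doubles $\om$,
which does not affect the exponents or the inequalities. The eigenvalues of
$h$ on $I$ are the even integers $s-n+1,\ s-n+3,\dots,\ s+n-1$, and
$\fg(2)=\bigwedge^2[n]$. By (\ref{eq:dw}), Lemma \ref{l:degree} and
Proposition \ref{p:table}(1), there are two possibilities.
\begin{description}
\item[(a)] $s\ge n+1$. Then $\om$ is zero on $\CW_0$. We have
$d=(1,\dots,1)$, $|d|=k$ and $\delta\le2k-1$.
\item[(b)] $s\le n-1$. Then $\om$ has eigenvalues $1,-1,0,\dots,0$ on $\CW_0$.
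We have $d=(1,\dots,1,2)$, $|d|=k+1$ and $\delta\le2k$.
\end{description}
In case (b), the eigenvalues of $h$ show that the Jordan blocks of $e$ are
$n+s$, $n-s$, and the blocks of $x$ in $\fk{so}(N-2n)$. By (\ref{eq:dw}),
$k-1$ is the number of blocks of size strictly between $n-s$ and $n+s$. For
even $j>0$, the trace of $\om$ on $\CW_j$ is $1$ if $n-s<j<n+s$, and $0$
otherwise.

Choose $\ep_j=\pm\frac12$ for $j=2,4,\dots$ so that
$\sum_{a'<j<a}\ep_j\in\{\frac12,1\}$ for any two consecutive block sizes
$a'<a$ of $e$. Let $\mathbb S$ be the full spin module of $\fk{so}(\CW_0)$,
and set
$$
\eta=\mathbb S\otimes\bigotimes_{j>0}(\det\CW_j)^{\ep_j}.
$$
All coordinates of its weights lie in $\frac12+\bZ$, so $\eta$ is a genuine
representation of $L$. Along a divisor of kind (b), $n-s$ and $n+s$ are
consecutive block sizes, so the exponents of $\eta$ are $\{0,\frac12\}$ or
$\{\frac14,\frac34\}$. Along a divisor $\Delta_i$ of kind (a) there is a
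single exponent, and it lies in $\frac12\bZ$. Twist $\eta$ by a power of
$\chi_i$ so that this exponent becomes $0$ or $\frac12$. This changes neither
$\eta|_H$ nor the other exponents.

Now all exponents are nonnegative, and their mean $b_i$ along $\Delta_i$ is at
most $\frac12$. We have $\det\eta=\dim\eta\cdot\sum b_i\chi_i$. So at any
critical point the mean eigenvalue of $\om$ on $\eta$ is at most $\delta/2$.
In case (a) all eigenvalues equal the mean, so they are at most
$k-\frac12<|d|$. In case (b) they differ from the mean by $\frac12$, so they
are at most $k+\frac12<|d|$. Thus Lemma \ref{l:good}(2) applies.

An element of $H\setminus\{\pm1\}$ has an eigenvalue $-1$ on $\CW_0$, so its
trace on $\eta$ is zero. Therefore every genuine $\psi\in\widehat A$ occurs in
$\eta|_H$, and is good.

\subsection{Type $E_6$}
Here the center of $G$ injects into $A$, so $A$ is $\bZ_3$ or $\bZ_6$. Line
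bundles on $V^\circ$ are trivial, and an invertible function on $L$ is a
multiple of a character. So $\psi$ extends to a character
$\eta=\sum a_i\chi_i$ of $L$, and we can take $0\le a_i<1$. By Lemma
\ref{l:good}(2) it is enough to show that $\eta(\om)<|d|$ at every critical
point. This is clear when $k=1$.

Number the simple roots as in Bourbaki. The torus with Lie algebra $\fk c'$
does not contain the center of $G$, so the simple roots of $\fg'$ include
$\alpha_1,\alpha_3,\alpha_5,\alpha_6$. Thus either $x$ has type A and $d=(1)$,
or $\fg'=\fg$. In the second case the possibilities are as follows.
\begin{itemize}
\item $\fk m=D_5$. Then $\fg(1)$ is $[11]+[5]$ or $[8]+[6]+[2]$, and $d=(1)$.
\item $\fk m=A_5$. Then $\fg(1)=[10]+[6]+[4]$ and $\fg(2)=[1]$, so $k=1$.
\item $\fk m=A_4+A_1$. By Table \ref{table}, either $d=(1)$, or $d=(1,2)$ and
$\delta\le4$.
\item $\fk m=2A_2+A_1$.
\end{itemize}
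For $A_5$ and $2A_2+A_1$ the coweight $\om$ lies in the coroot lattice. So
each $\gamma_i$ either comes from the center or has order at most $2$. Hence
$a_i\le\frac23$. This settles $A_4+A_1$, since $\frac23\cdot4<3$.

For $2A_2+A_1$ we may take $x$ to be the sum of the simple root vectors of
$\fk m$ in a pinning. The diagram automorphism $\sigma$ fixes $h_x$ and $\om$,
so it fixes $h$. It therefore preserves $L$ and $V$, and permutes the
$\Delta_i$, with $\chi_{\sigma(i)}(\om)=\chi_i(\om)$. After composing with an
element of $L$, it fixes $e$ and acts on $A$. It inverts the center of $G$, so
it inverts $A$. Thus $\eta+\sigma\eta$ is trivial on $H$, and
$a_i+a_{\sigma(i)}\in\{0,1\}$. By Proposition \ref{p:table}(2),
$\eta(\om)\le\delta/2<|d|$.

\subsection{The Orbit $E_8(b_6)$}\label{sec:e8}
Identify weights with coweights, so that roots have squared length $2$. In
Bourbaki's numbering $h=2\varpi_4+2\varpi_8$, and
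$$
(\varpi_4,\varpi_4)=30,\qquad(\varpi_4,\varpi_8)=6,\qquad
(\varpi_8,\varpi_8)=2,\qquad|h|^2=176 .
$$
The algebra $\fk l$ has type $A_1+A_2+A_3$. The summands of $V$ containing the
roots $\alpha_4$ and $\alpha_8$ have dimensions $24$ and $4$, so
$\det V=\varpi_4-\varpi_8$. Let $\eta$ be the two-dimensional representation
of $L$ with highest weight $\varpi_2-\varpi_8$. Then
$$
\det\eta=\varpi_4-2\varpi_8=\tfrac32\det V-\tfrac14h .
$$

Let $x$ be critical. Since $H$ is finite, $\fg'=\fg$ and $h=h_x+s\om$. The
decomposition $V=[\fk l,x]\oplus\fk s$ gives $\tr(\om|_V)=|d|+|w|$. So the
eigenvalues $a\ge a'$ of $\om$ on $\eta$ satisfy
$$
a+a'=\tfrac32(|d|+|w|)-\tfrac14s|\om|^2 .
$$
The difference $a-a'$ is the value on $\om$ of a root of $\fk l$. So it is at
most the largest $j$ such that $\fg(j)$ contains some $[n]$ with $n>js$.

We have $176=|h_x|^2+s^2|\om|^2$. The distinguished elements of maximal Levi
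subalgebras with $|h_x|^2<176$ are the seven in the table below and four
others. These four are $E_6(a_3)+A_1$, $A_6+A_1$, $A_4+A_3$ and
$A_4+A_2+A_1$. For them $(|h_x|^2,|\om|^2)$ equals $(74,6)$, $(114,14)$,
$(60,20)$ and $(50,30)$, and there is no integer $s$.
$$
\begin{array}{l|c|c|c|c|c|c|c}
x&|h_x|^2&|\om|^2&s&|d|&|w|&a+a'&a-a'\\ \hline
A_7&168&8&1&2&0&1&1\\
E_6(a_1)+A_1&170&6&1&3&0&3&\le2\\
D_7(a_2)&140&4&3&3&1&3&\le2\\
D_5+A_2&128&12&2&5&1&3&\le3\\
E_7(a_4)&126&2&5&2&1&2&\le1\\
E_7(a_5)&78&2&7&3&2&4&\le1\\
D_5(a_1)+A_2&68&12&3&8&4&9&\le2
\end{array}
$$
The entries are read from Table \ref{table}, with two additions. First, for
$E_7(a_4)$ and $E_7(a_5)$ the decompositions are
$$
12,10^2,8,6,4^2,2\mid1\qquad\text{and}\qquad 10,8^2,6^3,4^3\mid1 .
$$
Second, for $A_7$ the algebra $\fk l\cap\fk m$ is a Cartan subalgebra, and
$\fk l\cap\fg(1)$ has dimension $6$, the semisimple rank of $\fk l$. So $\om$
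takes the value $1$ on a full set of simple roots of $\fk l$, and $a-a'=1$.

In every row $a<|d|$. Only the first two rows have $k=1$, and in them
$a'\ge0$. By Lemma \ref{l:good}(2), $\eta|_H$ is the two-dimensional
irreducible representation of $S_3$, and it is good.

\subsection{Proof of Theorem \ref{t:main}}
Part (1) has now been proved. We return to general $G$ and $\CO$.

By (1), $R(\wti V)$ is Cohen--Macaulay, so $\CB_\psi$ is a finitely generated
projective $R(V)$-module. It is $L$-equivariant, and graded by $h$. Let
$\xi_\psi$ be an $L$-stable complement to $V^*\cdot\CB_\psi$ in $\CB_\psi$. By
the graded Nakayama lemma, $\CB_\psi=R(V)\otimes\xi_\psi$. The fiber of
$\CB_\psi$ at $e$ is $\psi$, so $\xi_\psi$ is a lift of $\psi$. It is unique,
being the fiber at $0$. This proves (2).

Let $P$ act on $\wti V$ through $L$, and view $V$ as the quotient
$\fg_{\ge2}/\fg_{\ge3}$. Set
$$
\wti{\mathcal Z}=G\times_P\big(\wti V\times_V\fg_{\ge2}\big).
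$$
This is a bundle over $G/P$ with fiber $\wti V\times\fg_{\ge3}$, so it has
rational singularities. It is proper over $\ovl\CO$, and has a dense orbit
$G/H_0U(e)=\wti\CO$. Stein factorization gives a proper birational map
$\wti{\mathcal Z}\to\operatorname{Spec}R(\wti\CO)$. Both varieties have
rational singularities. By comparing both with a resolution of
$\wti{\mathcal Z}$, we see that their structure sheaves have the same
cohomology. Thus, equivariantly for $G\times A$,
$$
H^i\big(G/P,\ R(\fg_{\ge2})\otimes_{R(V)}R(\wti V)\big)=
\begin{cases}R(\wti\CO)&\text{if }i=0,\\0&\text{if }i>0.\end{cases}
$$
Tensoring with $\psi$, taking $A$-invariants and using (2), we obtain (3).
\qed

\subsection{The Correspondence $\psi\longleftrightarrow\xi_\psi$}
\begin{proposition}\label{p:recognize}
The representation $\xi_\psi$ is the only lift $\xi$ of $\psi$ such that all
exponents of $\xi^*$ lie in $[0,1)$.
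\end{proposition}

\begin{proof}
A lift $\xi$ gives an embedding $R(V)\otimes\xi\subset\Ind_H^L[\psi]$, as in
the proof of Lemma \ref{l:good}. We have $\xi\cong\xi_\psi$ exactly when the
image is $\CB_\psi$. Both modules are reflexive and they agree over $V^\circ$,
so this can be tested at a general point of each $\Delta_i$. By
(\ref{eq:growth}), the bounded sections there are those with $g$ holomorphic
if and only if all exponents of $\xi$ lie in $(-1,0]$.
\end{proof}

\begin{example}
Let $\CO$ have Jordan blocks $(4,4,2,2)$ in $\fk{sp}(12)$. Then
$L=GL(2)\times GL(4)$ and $V=\Hom(\bC^4,\bC^2)\oplus S^2\bC^4$. The $f_i$ are
the determinant of the symmetric tensor and the determinant of its image in
$S^2\bC^2$. Their characters are $(0,0,2,2,2,2)$ and $(2,2,0,0,0,0)$. The four
weights $\la_\psi$ are therefore
$$
0,\qquad(0,0,1,1,1,1),\qquad(1,1,0,0,0,0),\qquad(1,1,1,1,1,1).
$$
\end{example}

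\begin{example}
For $E_8(b_6)$ and $\dim\psi=2$, Section \ref{sec:e8} gives
$\la_\psi=\varpi_2-\varpi_8$. The multiplicity of $F_\mu^*$ in $X_\psi$ is the
multiplicity in $F_\mu$ of the two-dimensional $L$-module with this highest
weight.
\end{example}

\section{Minimal Lifts}

\subsection{Change of Parabolic Subgroup}\label{sec:change}
In this subsection $G$ is simple and simply connected, and $\CO$ is even. Let
$\mathcal N$ be the nilpotent cone. Let $Q$ be any parabolic subgroup with Levi
component $L$, with nilradical $\fk n$ and moment map
$m_Q:G\times_Q\fk n\to\mathcal N$. A representation $\eta$ of $L$ defines a
vector bundle on $G\times_Q\fk n$. Let $\CK_Q(\eta)$ be its derived direct
image under $m_Q$. As in Corollary \ref{c:ktypes}, the Euler characteristic of
$\CK_Q(\eta)$ is $\Ind_L^G[\eta]$, independently of $Q$.

We use the following facts from \cite{Be}. A $G$-equivariant coherent complex
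on $\mathcal N$ is \emph{perverse} if both it and its Grothendieck dual have
cohomology only in degrees $\le-\frac12\dim\CO'$ at the generic point of each
orbit $\CO'$. Perverse complexes form an abelian category in which all objects
have finite length. The simple objects $IC(\CO',\tau)$ are indexed by orbits
together with irreducible representations of their centralizers. They are
characterized by strict inequalities on the boundary of $\CO'$. The
Grothendieck group has a basis whose Euler characteristics are the
$\Ind_T^G[\la]$, for $\la$ modulo $W$. These are linearly independent, so the
Euler characteristic of a perverse complex determines its composition factors.

\begin{lemma}\label{l:transfer}\
\begin{enumerate}
\item If $\Ind_L^G[\eta]\cong R(\CO)_\psi$ as $G$-modules, with
$\psi\in\widehat A$, then $\CK_Q(\eta)$ is the sheaf $R(\CO)_\psi$ in degree
$0$.
\item The map $m_Q$ is birational onto $\ovl\CO$. If $\xi$ is a lift of
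$\psi$, then the restriction of $\CK_Q(\xi)$ to $\CO$ is the bundle defined by
$\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n=\dim\fk n=\frac12\dim\CO$. The canonical bundle of $G\times_Q\fk n$ is
trivial, so the dual of the shifted complex $\CK_Q(\eta)[n]$ is
$\CK_Q(\eta^*)[n]$. The map $m_Q$ is semismall (\cite{BM}), so both are
perverse. The module $R(\CO)_\psi$ is Cohen--Macaulay, being a summand of
$R(\wti\CO)$. So its shift by $n$ is the simple object $IC(\CO,\psi)$. This
proves (1).

Taking $\eta$ trivial in (1) shows that $m_Q$ is birational onto $\ovl\CO$.
Finally $\CK_Q(\xi)[n]$ and $\CK_P(\xi)[n]$ have the same composition factors,
and $\CK_P(\xi)$ restricts on $\CO$ to the irreducible bundle $\psi$.
\end{proof}

\begin{lemma}\label{l:dominant}
Let $\xi$ be a lift of some $\psi\in\widehat A$. There are a parabolic
subgroup $Q$ as above, and an irreducible $G$-module $F$, such that
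$\xi^*\cong F^{\fk n}$.
\end{lemma}

\begin{proof}
Write the highest weight of $\xi^*$ as $\la=\la_z+\la_s$, with $\la_s$ in the
span of the roots of $L$ and $\la_z$ orthogonal to them. Choose $Q$ so that
$\la_z$ is nonnegative on the coroots of $\fk n$. We must show that $\la$ is
dominant. Since $\la$ is integral, it is enough that
$\langle\la_s,\beta^\vee\rangle>-1$ for every simple root $\beta$ in $\fk n$.
This is clear if $\dim\psi=1$. Otherwise $G$ is a spin group or is
exceptional.

In the first case we are in the setting of Section \ref{sec:spin}. It was
shown there that $\dim\psi$ is at most the dimension of an irreducible spin
module of $\fk{so}(\CW_0)$. Since $\xi$ is genuine, it must be such a module
twisted by a character. Then $\langle\la_s,\beta^\vee\rangle\ge-\frac12$.

In the second case $\dim\psi=2$, unless $\CO$ is $F_4(a_3)$ or $E_8(a_7)$. For
$F_4(a_3)$, $L$ has type $A_1+A_2$ and $\dim\psi\le3$. A twist of $S^2\bC^2$
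is not a lift: $\bC^2$ extends to $L$, and a two-dimensional representation of
$S_4$ factors through $S_3$. For $E_8(a_7)$, $L$ has type $A_4+A_3$ and
$\dim\psi\le6$. So up to a twist and duality, $\xi$ is the standard
representation of a factor of type A, or else $\bigwedge^2\bC^4$ for
$E_8(a_7)$.

The root $\beta$ is long. Indeed, the only orbits to consider outside type E
are $G_2(a_1)$ and $F_4(a_3)$, and their diagrams have a single nonzero label,
on a long root. So $-\langle\la_s,\beta^\vee\rangle$ is zero, or is the
coefficient in $\la_s$ of a simple root adjacent to $\beta$. For a standard
representation all coefficients are less than $1$. For $\bigwedge^2\bC^4$ the
adjacent root is an end node of $A_3$, and the coefficient is $\frac12$.
\end{proof}

\subsection{The Main Result}
\begin{theorem}\label{t:minimal}
Let $G$ be a connected complex reductive group, and $\psi\in\widehat A$.
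\begin{enumerate}
\item The lift $\xi_\psi$ is minimal.
\item If $\CO$ is even, a lift of $\psi$ satisfies (\ref{eq:conj}) if and only
if it is minimal.
\item If $\CO$ is not even, a minimal lift need not satisfy (\ref{eq:conj}).
\end{enumerate}
\end{theorem}

\begin{proof}
Part (3) is Example \ref{ex:sl9} below. The reductions of Section
\ref{sec:reductions} do not change the set of lifts of $\psi$, their highest
weights, or $\xi_\psi$. For a product of groups the lifts are the tensor
products of lifts. So for (1) and (2) we may assume that we are in the setting
of Section \ref{sec:change}. Then $R(\CO)_\psi\cong\Ind_L^G[\xi_\psi]$ by
(\ref{eq:ktypes}).

Let $\xi$ be a lift of $\psi$, and $\la$ the highest weight of $\xi^*$. Take
$Q$ and $F$ as in Lemma \ref{l:dominant}, so that $\la$ is an extremal weight
of $F$. By Lemma \ref{l:transfer}(2), there is a unique point
$[g,v]\in G\times_Q\fk n$ over $e$, and $F_0=gF^{\fk n}$ is a $G(e)$-submodule
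of $F$ isomorphic to $\psi^*$. By Frobenius reciprocity,
\begin{equation}\label{eq:frob}
0\ne\Hom_{G(e)}(\psi^*,F)\cong\Hom_G\big(F^*,R(\CO)_\psi\big)
\cong\Hom_L(\xi_\psi^*,F).
\end{equation}
So $\la_\psi$ is a weight of $F$, and $|\la_\psi|\le|\la|$. This proves (1).

Suppose $|\la|=|\la_\psi|$. Then $\la_\psi$ is an extremal weight of $F$, so
the spaces in (\ref{eq:frob}) are one-dimensional. Thus $F_0$ is the only
$G(e)$-submodule of $F$ isomorphic to $\psi^*$. The same construction applied
to $\xi_\psi$ gives a parabolic subgroup $Q'$, with the same $F$ and hence the
same $F_0$. Let $Y$ be the closure of $G\cdot(e,F_0)$ in the product of $\fg$
with the Grassmannian of $F$. The map $[g,v]\mapsto(gv,gF^{\fk n})$ makes
$G\times_Q\fk n$ a resolution of $Y$, and the bundle defined by $\xi$ is the
pullback of the dual tautological bundle. The same holds for $Q'$ and
$\xi_\psi$. Both resolutions are dominated by a third, so the two bundles have
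the same cohomology. Hence $\Ind_L^G[\xi]\cong\Ind_L^G[\xi_\psi]$. By Lemma
\ref{l:transfer}(1), applied to $P$, the lift $\xi$ satisfies (\ref{eq:conj}).

Conversely, suppose $\xi$ satisfies (\ref{eq:conj}). Then
$\Ind_L^G[\xi]\cong R(\CO)_\psi$. By (\ref{eq:frob}) for $\xi_\psi$, this
contains the dual of the irreducible module with extremal weight $\la_\psi$.
So $\la$ is a weight of that module, and $|\la|\le|\la_\psi|$.
\end{proof}

\begin{example}\label{ex:sl9}
Let $\CO$ have Jordan blocks $(6,3)$ in $\fk{sl}(9)$, and $G=SL(9)$. Then
$$
h=(5,3,2,1,0,-1,-2,-3,-5),
$$
$L$ is the diagonal torus, and the roots of $\fg_1$ are the simple roots
$\alpha_2,\dots,\alpha_7$. The group $H$ consists of the pairs of scalars
$(a,b)$ on the two blocks with $a^6b^3=1$. Define $\psi$ by
$\psi^*(a,b)=a^2b$.

The weight $\la=\ep_1+\ep_3+\ep_9$ restricts to $\psi^*$. It is a weight of
the minuscule module $\bigwedge^3\bC^9$, so $\xi=-\la$ is a minimal lift of
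$\psi$. Its Euler characteristic is
$$
\sum_{J\subset\{2,\dots,7\}}(-1)^{|J|}\,
\Ind_T^G\Big[-\la-\sum_{j\in J}\alpha_j\Big].
$$
The sum $\la+\sum_J\alpha_j$ is a weight of $\bigwedge^3\bC^9$ only for
$J=\emptyset$ and $J=\{2\}$. So $(\bigwedge^3\bC^9)^*$ has multiplicity $0$ in
the Euler characteristic. But it does occur in $R(\CO)_\psi$, because $G(e)$
acts by $\psi^*$ on the highest weight line of $\bigwedge^3\bC^9$. Hence $\xi$
does not satisfy (\ref{eq:conj}).
\end{example}

\end{document}
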